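\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hor}{\mathcal{H}}

\begin{document}

\title{A short proof of topological mixing in $CAT(-1)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a non-elementary discrete group of isometries of a proper
$CAT(-1)$-space $X$. Charitos and Tsapogas proved that the geodesic flow on
$X/\Gamma$ is topologically mixing if every geodesic is non-wandering and any
two points of $X$ lie on a common horosphere. A short proof of this theorem is
given. It uses the powers of one hyperbolic isometry and a doubling argument
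for invariant open sets of horofunctions. It requires neither the convergence
of asymptotic geodesics, nor a category argument, nor the length spectrum.
\end{abstract}

\maketitle

\section{Introduction and preliminary results}

Topological mixing of geodesic flows has long been studied through the density
of horospheres. In this way Eberlein \cite{Ebe} established it for visibility
manifolds all of whose unit vectors are non-wandering, and Charitos and
Tsapogas \cite{C-T} carried his method over to quotients of $CAT(-1)$-spaces.
Later work has mostly gone through the lengths of closed geodesics. Dal'Bo
\cite{Dal} showed, for manifolds of curvature $\leq-1$, that mixing on the
non-wandering set, the existence of a dense horosphere and the
non-arithmeticity of the length spectrum are equivalent. For related results
see Roblin \cite{Rob} on $CAT(-1)$-spaces, Coud\`ene \cite{Cou} on flows with a
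local product structure, Ricks \cite{Ric} on rank one $CAT(0)$-spaces and
Blayac \cite{Bla} on convex projective manifolds. In this paper we give a
direct proof of the main theorem of \cite{C-T}.

From now on $X$ is a proper $CAT(-1)$-space with boundary $\partial X$, and
$\Gamma$ is a \textit{discrete} group of isometries of $X$, i.e., one which
acts properly discontinuously. We suppose that $\Gamma$ is
\textit{non-elementary}, i.e., that the limit set
$\Lambda(\Gamma)=\overline{\Gamma x}\cap\partial X$, which does not depend on
$x\in X$, has more than two points. The action need not be free and $X$ need
not be geodesically complete. Let $GX$ be the set of isometric embeddings
$g:\R\rightarrow X$, with the compact open topology. The geodesic flow
$(t\cdot g)(s)=g(s+t)$ commutes with $\Gamma$, so it descends to
$GY:=GX/\Gamma$, the space of geodesics of $Y=X/\Gamma$.

\begin{definition}
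The geodesic flow on $Y$ is called topologically mixing if, whenever
$\mathcal{O},\mathcal{U}\subset GY$ are open and non-empty,
$t\cdot\mathcal{O}$ meets $\mathcal{U}$ as soon as $|t|$ is large enough.
\end{definition}

The \textit{non-wandering set} $\Omega$ consists of those $g\in GY$ for which
one can find $g_{n}\rightarrow g$ and $t_{n}\rightarrow+\infty$ with
$t_{n}\cdot g_{n}\rightarrow g$. The \textit{Busemann function} is
\[
\alpha(\xi,x,x^{\prime})=\lim_{z\rightarrow\xi}
\bigl(d(x^{\prime},z)-d(x,z)\bigr),
\qquad\xi\in\partial X,\quad x,x^{\prime}\in X.
\]

\begin{theorem}[{Charitos and Tsapogas \cite[Th.~1.2]{C-T}}]\label{main}
Suppose that $\Gamma$ is a non-elementary discrete group of isometries of a
proper $CAT(-1)$-space $X$ and that
\begin{enumerate}
\item for all $x,x^{\prime}\in X$ the function $\alpha(\cdot,x,x^{\prime})$
has a zero on $\partial X$,
\item $\Omega=GY$.
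\end{enumerate}
Then $Y=X/\Gamma$ has a topologically mixing geodesic flow.
\end{theorem}

The proof is a study of the non-empty $\Gamma$-invariant open sets of
horofunctions. We fix one hyperbolic isometry $\phi\in\Gamma$ and proceed in
three steps.

\begin{enumerate}
\item[(A)] Any two such sets intersect, by assumption (1).

\item[(B)] Such a set contains a short segment $\{b+s\mid0\leq s\leq L\}$, and
(A) allows $L$ to be doubled. Once $L$ reaches the translation length of
$\phi$, the set must contain all horofunctions centered at the attracting
point of $\phi$.

\item[(C)] By (B), one can pass from any open set of geodesics to any other,
in any prescribed long time, by running along the axis of $\phi$.
\end{enumerate}

Several ideas are borrowed. The device in (A), namely taking boundary points
equidistant from $x$ and $\phi^{n}y$, is that of \cite[Prop.~4.1]{C-T}, which
follows \cite{Ebe}. It is standard to replace strong stable sets by the action
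of $\Gamma$ on horospheres (see \cite{Dal}, and \cite{A-D} for an account of
Ghys' proof of Hedlund's theorem). The conclusion of (B) is known
\cite[Cor.~3.3 and Prop.~4.1]{C-T}; our argument for it is modeled on the fact,
which goes back to Furstenberg \cite{Fur}, that the return times of a weakly
mixing system contain arbitrarily long intervals. Waiting near a closed orbit,
as in (C), is classical for hyperbolic flows (cf.\ \cite{Bow}).

The gain lies in what this arrangement makes unnecessary. Of the proof in
\cite{C-T} we do not need the convergence of asymptotic geodesics (Propositions
1.4 and 2.2 there), the continuity lemma for strong stable sets (Lemma 2.4),
the density of pairs of hyperbolic fixed points and the nested compact sets
which produce a dense strong stable set (Proposition 4.1), or pointwise mixing
and its transfer along strong stable sets (4.2--4.4). A proof through the
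length spectrum would first have to derive non-arithmeticity from assumption
(1), and then derive mixing from non-arithmeticity. Here no cross-ratio or
measure appears, and the lengths of two closed geodesics are never compared.

The rest of this section lists the general facts which we quote and translates
assumption (2) into a statement about the limit set. Section \ref{horo}
introduces horofunctions and proves one geometric lemma. Step (A) is carried
out in section \ref{transitivity}, and steps (B) and (C) in section
\ref{mainproof}. Section \ref{application} treats spaces with connected
boundary.

\subsection{Preliminaries on $CAT(-1)$-spaces}

We write $g^{\pm}=g(\pm\infty)$ for the endpoints of $g\in GX$ and fix a base
point $o\in X$. The proof of theorem \ref{main} quotes only the following
standard facts. They make no use of assumptions (1) and (2), and they hold
equally for a free group acting on its Cayley tree, where the flow is not
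mixing.

\begin{enumerate}
\item[(P1)] \textit{The boundary} (\cite[Ch.~I, II]{Bal}, \cite[Ch.~II.2,
II.8]{B-H}). The distance between two affinely parametrized geodesic segments
is a convex function of the parameter. Two rays have the same endpoint if and
only if they stay at bounded distance. The spaces $X\cup\partial X$ and
$\partial X$ are compact and metrizable, and isometries act on them by
homeomorphisms. Given $x\in X$, a sequence $y_{n}\in X$ converges to
$\xi\in\partial X$ if and only if $d(x,y_{n})\rightarrow\infty$ and the unit
speed segments $[x,y_{n}]$ converge pointwise to the ray $[x,\xi)$.

\item[(P2)] \textit{The Busemann function} (\cite[Ch.~II]{Bal}). The limit
defining $\alpha$ exists and is continuous on $\partial X\times X\times X$. It
follows from the definition that $\alpha$ is invariant under isometries, that
$\alpha(\xi,x,\cdot)$ is convex and $1$-Lipschitz, that
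$\alpha(\xi,x,z)=\alpha(\xi,x,y)+\alpha(\xi,y,z)$, and that
\begin{equation}\label{slope}
\alpha\bigl(g^{\pm},g(s),g(t)\bigr)=\pm(s-t)\qquad\text{for }g\in GX.
\end{equation}

\item[(P3)] \textit{Hopf coordinates} (\cite{Bou}, \cite[Ch.~1]{Rob}). The map
$g\mapsto\bigl(g^{-},g^{+},\alpha(g^{+},g(0),o)\bigr)$ is a homeomorphism from
$GX$ onto
$\{(\xi,\eta)\in\partial X\times\partial X\mid\xi\neq\eta\}\times\R$.

\item[(P4)] \textit{Non-elementary groups} (\cite[\S8]{Gro},
\cite[Ch.~II]{Coo}). The group $\Gamma$ has no global fixed point in
$\partial X$, and it contains a hyperbolic isometry $\phi$. Thus there are
$w\in GX$ and $\ell>0$ with $\phi w=\ell\cdot w$. As $n\rightarrow+\infty$,
\[
\phi^{n}z\rightarrow w^{+}\ \text{ if }z\neq w^{-},\qquad
\phi^{-n}z\rightarrow w^{-}\ \text{ if }z\neq w^{+},
\]
for $z\in X\cup\partial X$ (\cite[Lemma III.3.3]{Bal}).
\end{enumerate}

We keep $\phi$, $w$ and $\ell$ fixed for the rest of the paper.

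\subsection{The non-wandering set}

The next lemma is well known. We include its proof.

\begin{lemma}\label{limitset}
If $\Omega=GY$, then $\Lambda(\Gamma)=\partial X$.
\end{lemma}

\begin{proof}
Given $\xi\in\partial X$, choose $g\in GX$ with $g^{+}=\xi$ and set $x=g(0)$.
The projection $GX\rightarrow GY$ is open and the image of $g$ is
non-wandering. Hence there are $g_{n}\rightarrow g$ in $GX$,
$t_{n}\rightarrow+\infty$ and $\gamma_{n}\in\Gamma$ such that
$\gamma_{n}^{-1}(t_{n}\cdot g_{n})\rightarrow g$. In particular,
\[
d\bigl(g_{n}(0),x\bigr)\rightarrow0\qquad\text{and}\qquad
d\bigl(g_{n}(t_{n}),\gamma_{n}x\bigr)\rightarrow0.
\]
By convexity, the segments $[x,\gamma_{n}x]$ have the same limit as the
segments $g_{n}|_{[0,t_{n}]}$, namely the ray $g|_{[0,+\infty)}$. Thus
$\gamma_{n}x\rightarrow\xi$.
\end{proof}

\section{Horofunctions and strong stable sets}\label{horo}

In this section we describe a geodesic by its negative endpoint and a
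horofunction. In these coordinates the flow is the addition of a constant.

\begin{definition}
A horofunction with center $\xi\in\partial X$ is a function $b:X\rightarrow\R$
of the form $b=\alpha(\xi,o,\cdot)+s$, where $s\in\R$. We write
$\hat{b}=\xi$, and we denote the set of all horofunctions by $\Hor$.
\end{definition}

The function $b$ determines its center, because by (\ref{slope}) horofunctions
with distinct centers have opposite slopes on a geodesic joining these centers.
We topologize $\Hor$ by identifying it with $\partial X\times\R$ via
$b\mapsto(\hat{b},b(o))$. Since
\begin{equation}\label{difference}
b(y)-b(x)=\alpha(\hat{b},x,y)
\end{equation}
and $\alpha$ is continuous, for any fixed $x\in X$ we have
\begin{equation}\label{convergence}
b_{n}\rightarrow b\quad\Longleftrightarrow\quad
\hat{b}_{n}\rightarrow\hat{b}\ \text{ and }\ b_{n}(x)\rightarrow b(x).
\end{equation}
The group $\Gamma$ acts on $\Hor$ by the homeomorphisms
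$\gamma b=b\circ\gamma^{-1}$. They commute with the addition of constants, and
$\gamma b$ has center $\gamma\hat{b}$.

For $g\in GX$ put $b_{g}=\alpha(g^{+},g(0),\cdot)$. The fibers of the map
$g\mapsto b_{g}$ are the strong stable sets of \cite{C-T}. By (P2),
\[
b_{g}\bigl(g(t)\bigr)=-t,\qquad b_{t\cdot g}=b_{g}+t,\qquad
b_{\gamma g}=\gamma b_{g}.
\]
Fact (P3) says that $g\mapsto(g^{-},b_{g})$ is a homeomorphism from $GX$ onto
the open subset $\{(\xi,b)\mid\xi\neq\hat{b}\}$ of $\partial X\times\Hor$. Let
$\langle\xi,b\rangle$ denote the geodesic with coordinates $(\xi,b)$. Then
\begin{equation}\label{coordinates}
t\cdot\langle\xi,b\rangle=\langle\xi,b+t\rangle,\qquad
\gamma\langle\xi,b\rangle=\langle\gamma\xi,\gamma b\rangle.
\end{equation}
Moreover, $\phi w=\ell\cdot w$ gives $\phi b_{w}=b_{w}+\ell$. Horofunctions
with the same center differ by a constant, so
\begin{equation}\label{period}
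\phi b=b+\ell\qquad\text{whenever }\hat{b}=w^{+}.
\end{equation}

The following lemma locates the center of a horofunction from two of its
values.

\begin{lemma}\label{center}
Let $x,y_{n}\in X$ with $y_{n}\rightarrow\xi\in\partial X$. If
$b_{n}\in\Hor$ and $b_{n}(y_{n})\leq b_{n}(x)$ for all $n$, then
$\hat{b}_{n}\rightarrow\xi$.
\end{lemma}

\begin{proof}
Otherwise we may pass to a subsequence along which
$\hat{b}_{n}\rightarrow\eta\neq\xi$. By (\ref{difference}) and convexity,
$\alpha(\hat{b}_{n},x,\cdot)\leq0$ on $[x,y_{n}]$. In the limit,
$\alpha(\eta,x,\cdot)\leq0$ on $[x,\xi)$. Choose $g\in GX$ with $g^{-}=\eta$
and $g^{+}=\xi$. The ray $g|_{[0,+\infty)}$ stays at bounded distance from
$[x,\xi)$, so the Lipschitz function $\alpha(\eta,x,\cdot)$ is bounded above on
it. But $\alpha(\eta,x,g(t))=\alpha(\eta,x,g(0))+t$ by (\ref{slope}), a
contradiction.
\end{proof}

\section{Topological transitivity on horofunctions}\label{transitivity}

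In this section and the next, the assumptions of theorem \ref{main} are in
force. We call a subset of $\partial X$, $\Hor$ or $GX$ \textit{ample} if it
is non-empty, open and $\Gamma$-invariant. Step (A) is the following
statement.

\begin{proposition}\label{meet}
Any two ample subsets of $\Hor$ intersect.
\end{proposition}

Its proof uses the classical minimality of the action on the limit set, which
can also be read off from lemma \ref{center}.

\begin{lemma}\label{minimal}
The only ample subset of $\partial X$ is $\partial X$. Consequently, for each
$\xi\in\partial X$, every ample subset of $\Hor$ contains a horofunction with
center $\xi$, and every ample subset of $GX$ contains a geodesic $g$ with
$g^{-}=\xi$.
\end{lemma}

\begin{proof}
We must show that a non-empty closed invariant set $F\subset\partial X$
contains every $\xi\in\partial X$. By (P4), $F$ is not a single point, so some
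$h\in GX$ has both endpoints in $F$. Set $x=h(0)$ and use lemma \ref{limitset}
to find $\gamma_{n}\in\Gamma$ with $\gamma_{n}x\rightarrow\xi$. Letting
$t\rightarrow+\infty$ in the inequality $d(z,h(t))+d(z,h(-t))\geq2t$ gives
\[
\alpha(h^{+},x,z)+\alpha(h^{-},x,z)\geq0\qquad\text{for all }z\in X.
\]
Taking $z=\gamma_{n}^{-1}x$, we see that one of the two horofunctions
$\alpha(\gamma_{n}h^{\pm},\gamma_{n}x,\cdot)$, call it $b_{n}$, satisfies
$b_{n}(\gamma_{n}x)=0\leq b_{n}(x)$. The centers $\hat{b}_{n}$ lie in $F$ and
converge to $\xi$ by lemma \ref{center}. Hence $\xi\in F$.

The other assertions follow because the maps $b\mapsto\hat{b}$ and
$g\mapsto g^{-}$ are open and equivariant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meet}]
Let $A,B\subset\Hor$ be ample. By lemma \ref{minimal} there are $a\in A$ with
center $w^{+}$ and $b\in B$ with center $w^{-}$. By (\ref{slope}) there are
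points $x,y$ on $w$ with $a(x)=b(y)=0$. For each $n$, assumption (1) provides
$c_{n}\in\Hor$ such that
\[
c_{n}(x)=c_{n}(\phi^{n}y)=0.
\]
Since $\phi^{n}y\rightarrow w^{+}$, lemma \ref{center} and
(\ref{convergence}) give $c_{n}\rightarrow a$. The horofunction
$\phi^{-n}c_{n}$ vanishes at $y$ and at $\phi^{-n}x$, and
$\phi^{-n}x\rightarrow w^{-}$, so for the same reason
$\phi^{-n}c_{n}\rightarrow b$. Hence, for large $n$, we have $c_{n}\in A$ and
$c_{n}\in\phi^{n}B=B$.
\end{proof}

\section{Proof of topological mixing}\label{mainproof}

An ample subset of $\Hor$ contains some horofunction with center $w^{+}$. The
doubling argument shows that it contains all of them.

\begin{proposition}\label{all}
An ample set $A\subset\Hor$ contains every horofunction with center $w^{+}$.
\end{proposition}

\begin{proof}
For $L>0$ let
\[
A_{L}=\bigl\{b\in\Hor\bigm|b+[0,L]\subset A\bigr\}.
\]
This set is $\Gamma$-invariant, it is open because $[0,L]$ is compact, and it
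is non-empty for small $L$ because $A$ is open. If $A_{L}$ is non-empty, then
$A_{L}$ and its translate $A_{L}-L$ are ample, so proposition \ref{meet} gives
\[
A_{2L}=A_{L}\cap(A_{L}-L)\neq\emptyset.
\]
Therefore $A_{L}$ is ample for every $L>0$. By lemma \ref{minimal},
$A_{\ell}$ contains a horofunction $b$ with center $w^{+}$. By
(\ref{period}),
\[
A\supset\bigcup_{k\in\Z}\phi^{k}\bigl(b+[0,\ell]\bigr)
=\bigcup_{k\in\Z}\bigl(b+[k\ell,(k+1)\ell]\bigr)=b+\R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal{O},\mathcal{U}\subset GY$ be non-empty open sets. Their
preimages $O,U\subset GX$ are ample. It is enough to show that $t\cdot O$
meets $U$ for all large positive $t$, since negative times are handled by
interchanging $O$ and $U$. Suppose, on the contrary, that
\begin{equation}\label{miss}
t_{n}\cdot O\cap U=\emptyset\quad\text{for all }n,\qquad\text{where }
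t_{n}\rightarrow+\infty.
\end{equation}

By lemma \ref{minimal} there is $g\in U$ with $g^{-}=w^{-}$. Set
\[
k_{n}=\lfloor t_{n}/\ell\rfloor,\qquad b_{n}=\phi^{k_{n}}b_{g}-t_{n}.
\]
As $g^{+}\neq w^{-}$, the centers $\hat{b}_{n}=\phi^{k_{n}}g^{+}$ converge to
$w^{+}$. As $b_{g}$ is $1$-Lipschitz and $t_{n}=b_{g}(g(-t_{n}))$,
\[
\bigl|b_{n}(w(0))\bigr|
=\bigl|b_{g}(w(-k_{n}\ell))-b_{g}(g(-t_{n}))\bigr|
\leq\ell+d\bigl(w(-t_{n}),g(-t_{n})\bigr),
\]
which is bounded because $g^{-}=w^{-}$. By (\ref{convergence}) we may pass to a
subsequence along which $b_{n}$ converges to a horofunction $b$ with center
$w^{+}$.

The set $\{b_{f}\mid f\in O\}$ is ample, since $f\mapsto b_{f}$ is open and
equivariant. By proposition \ref{all}, $b=b_{f}$ for some $f\in O$. Since
$f^{-}\neq f^{+}=w^{+}$, the geodesics $f_{n}=\langle f^{-},b_{n}\rangle$ are
defined for large $n$, and
\[
f_{n}\longrightarrow\langle f^{-},b_{f}\rangle=f\in O.
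\]
On the other hand, (\ref{coordinates}) and (P4) give
\[
\phi^{-k_{n}}(t_{n}\cdot f_{n})=\langle\phi^{-k_{n}}f^{-},b_{g}\rangle
\longrightarrow\langle w^{-},b_{g}\rangle=g\in U.
\]
Thus $f_{n}\in O$ and $t_{n}\cdot f_{n}\in\phi^{k_{n}}U=U$ for large $n$. This
contradicts (\ref{miss}).
\end{proof}

\section{Applications}\label{application}

Assumption (2) entered the proof only through the equality
$\Lambda(\Gamma)=\partial X$. Assumption (1) was used once, in proposition
\ref{meet}, and only for the points $x$ and $\phi^{n}y$, which lie on $w$. The
same proof therefore gives the following.

\begin{corollary}
Let $\Gamma$ be a non-elementary discrete group of isometries of a proper
$CAT(-1)$-space $X$, with $\Lambda(\Gamma)=\partial X$. The geodesic flow on
$X/\Gamma$ is topologically mixing in each of the following cases:
\begin{enumerate}
\item[(a)] there is a hyperbolic element of $\Gamma$ such that
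$\alpha(\cdot,x,x^{\prime})$ has a zero on $\partial X$ for all
$x,x^{\prime}$ on its axis;
\item[(b)] $\partial X$ is connected.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), take this element as $\phi$ in the preceding sections. In case
(b), the continuous function $\alpha(\cdot,w(s),w(t))$ takes opposite values at
$w^{+}$ and $w^{-}$ by (\ref{slope}). It therefore has a zero, and (a) applies.
\end{proof}

The equality $\Lambda(\Gamma)=\partial X$ is automatic when $X/\Gamma$ is
compact, for then every ray stays at bounded distance from an orbit. Hence case
(b) includes the compact quotients by one-ended groups considered in
\cite[Cor.~5.1]{C-T}, for which $\partial X$ is connected.

\end{document}
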